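# Borsuk–Ulam beyond local triviality: a sharp answer to Ageev's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ageev conjectured that there is no equivariant map $\mu^m\to\mu^n$, $m>n$, between Menger compacta with free actions of a nontrivial metrizable profinite group $G$. We disprove this. For the standard actions, such a map exists exactly when $n\ge\operatorname{scd}G+2$, where scd is the strict cohomological dimension. For the $p$-adic integers this means $n\ge4$. We also determine all compact metrizable groups for which the Baum–Dąbrowski–Hajac conjecture holds on compacta with finite-dimensional orbit space. For every other group we give a counterexample of dimension two, which is the least possible.

## 1. Introduction

A *free $G$-compactum* is a nonempty compact metrizable space with a continuous free $G$-action. Write $E_kG=G^{*(k+1)}$ for the iterated join and $\mu^n$ for the $n$-dimensional Menger compactum. A free action on $\mu^n$ is *standard* if $\dim\mu^n/G=n$. We study two conjectures.

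* **Baum–Dąbrowski–Hajac (BDH)** [BDH]. If a nontrivial compact group $G$ acts freely on a nonempty compact Hausdorff space $X$, there is no $G$-map $X*G\to X$.
* **Ageev** [Ag]. If a nontrivial metrizable profinite group acts freely on $\mu^m$ and $\mu^n$, with $m>n$, there is no equivariant map $\mu^m\to\mu^n$.

### Previous results

Both conjectures hold for groups with torsion, by the Borsuk–Ulam theorem for cyclic groups; see [Pa, CDT].

Chirvasitu, L. Dąbrowski and Tobolski [CDT], extending a result of Bestvina and Edwards, proved that there is no $G$-map $E_{k+1}G\to E_kG$. They deduced BDH when $X\to X/G$ is locally trivial. They also showed that BDH for Menger compacta would imply Ageev's conjecture for standard actions, and hence the weak Hilbert–Smith conjecture. A proof of the full Hilbert–Smith conjecture has since been announced [OA]; we do not use it.

Chirvasitu and A. Dąbrowski [CD], building on [CP], recently disproved BDH. Among nontrivial compact *abelian* groups, it fails exactly for the torsion-free profinite ones. Their examples are infinite products of spheres, assembled from maps for the separate finite quotients of $G$. Strict cohomological dimension is used to produce such maps in [CD] and [Va]. These constructions do not give maps between Menger compacta, and to my knowledge Ageev's conjecture has remained open.

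### New results

For a profinite group $G$, let $\operatorname{scd}G$ be the supremum of the $k$ such that $H^k(G;M)\ne0$ for some discrete $G$-module $M$. For example, $\operatorname{scd}\mathbb Z_p=2$. It is finite for free profinite groups, free pro-$p$ groups and torsion-free compact $p$-adic Lie groups.

Except in Corollary D, $G$ denotes a nontrivial metrizable profinite group.

**Theorem A.** *Suppose $d=\operatorname{scd}G<\infty$. For each $n\ge2$ there is a free $G$-action on $\mu^n$, with $\dim\mu^n/G=\max(n,d+2)$, such that every free $G$-compactum with finite-dimensional orbit space admits a $G$-map to $\mu^n$.*

**Theorem B.** *Let $G$ act freely on $\mu^m$, and let $\mu^m\to X$ be a $G$-map to a free $G$-compactum. Then*
$$\dim X\ge\min(m,2),\qquad \dim X/G\ge\min(m,\operatorname{scd}G+2).$$

**Corollary C.** *Let $m>n\ge0$.*

1. *For standard actions, a $G$-map $\mu^m\to\mu^n$ exists if and only if $n\ge\operatorname{scd}G+2$.*
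2. *If $\operatorname{scd}G<\infty$, there are free actions admitting a $G$-map $\mu^m\to\mu^n$ if and only if $n\ge2$.*

**Corollary D.** *For a nontrivial compact metrizable group $G$, the following are equivalent.*

* (a) *$G$ is profinite and $\operatorname{scd}G<\infty$.*
* (b) *Some free $G$-compactum $X$ with $\dim X/G<\infty$ admits a $G$-map $X*G\to X$.*
* (c) *Statement (b) holds with $X=\mu^2$.*

*No free $G$-compactum $X$ of dimension at most one admits a $G$-map $X*G\to X$.*

Corollary D says exactly when local triviality in the theorem of [CDT] can be replaced by finite-dimensionality of the orbit space. For $G=\mathbb Z_p$, all the joins $E_kG$ map to a single two-dimensional free $G$-compactum with four-dimensional orbit space. By [CDT], no locally trivial compact $G$-space has this property.

We do not decide the two conjectures for torsion-free profinite groups of infinite cohomological dimension when the orbit spaces are infinite-dimensional.

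### Cited results

Besides textbook topology and dimension theory, we use the following.

**(F1)** (Serre [S1, §I.3.3], [S2].) If $K\le G$ is closed, then $\operatorname{scd}K\le\operatorname{scd}G$. Equality holds if $K$ is open and $G$ is torsion-free. Taking $K$ procyclic shows that $\operatorname{scd}G\ge2$, and that $G$ is torsion-free if $\operatorname{scd}G<\infty$.

**(F2)** Standard actions exist for all $G$ and $n$ (Dranishnikov [Dr]). Every free action on $\mu^n$ is *$n$-universal* (Ageev [Ag, Theorem 1]): if $E$ is a free $G$-compactum with $\dim E/G\le n$, every $G$-map from a closed invariant subset of $E$ to $\mu^n$ extends equivariantly over $E$.

**(F3)** (Bestvina [Be].) An $n$-dimensional compactum is homeomorphic to $\mu^n$ if it is $(n-1)$-connected and locally $(n-1)$-connected, and any two maps of the $n$-cube into it can be approximated by maps with disjoint images.

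### Method

We construct the target in Theorem A as an inverse limit. At each stage, every simplex of dimension at least three is replaced by a wedge of 2-spheres with coinduced homology. Finite cohomological dimension then lets us move an equivariant map from one stage to the next by a small amount, so that the maps converge.

The replacement is an equivariant analogue of the Edwards–Walsh construction [Wa]. Actions of $\mathbb Z_p$ raising dimension by two go back to Raymond and Williams [RW]. The proof of Theorem B is inspired by Yang's dimension calculation [Ya].

In Sections 2–5 we assume $d=\operatorname{scd}G<\infty$ and put $N=d+2\ge4$. The letter $K$ denotes an open subgroup of $G$. Thus $K$ is torsion-free and $\operatorname{scd}K\le d$.

## 2. Good modules

All modules are discrete, and Ext is taken in the category of discrete modules. A *lattice* is a countable $K$-module that is free as an abelian group. Call a $K$-module $M$ *good* if
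$$\operatorname{Ext}^i_K(\Lambda,M)=0\quad\text{for every lattice }\Lambda\text{ and every }i\ge1.$$
Retracts and extensions of good modules are good.

For an abelian group $A$, let $C(K,A)$ be the module of locally constant functions, with $K$ acting by right translation. Such modules are called *coinduced*. They are good, since $\operatorname{Ext}^i_K(\Lambda,C(K,A))=\operatorname{Ext}^i_{\mathbb Z}(\Lambda,A)$. Coinduced modules are preserved by direct sums, and by restriction to and induction from open subgroups.

For a lattice $\Lambda$, the *canonical embedding*
$$\Lambda\to C(K,\Lambda),\qquad v\mapsto(g\mapsto gv),$$
is split over $\mathbb Z$. Its target and cokernel are lattices.

**Lemma 2.1.** *If $H^i(K;\operatorname{Hom}(\Lambda,M))=0$ for all $i\ge1$ and all lattices $\Lambda$ of finite rank, then $M$ is good.*

*Proof.* For $\Lambda$ of finite rank, these groups are $\operatorname{Ext}^i_K(\Lambda,M)$.

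For a general lattice $\Lambda$, enumerate its elements. Let $\Lambda_j$ consist of the elements having a nonzero integer multiple in the submodule generated by the first $j$ of them. Then $\Lambda=\bigcup\Lambda_j$, and both $\Lambda_j$ and $\Lambda_{j+1}/\Lambda_j$ are lattices of finite rank.

The exact sequence $0\to\bigoplus\Lambda_j\to\bigoplus\Lambda_j\to\Lambda\to0$ gives $\operatorname{Ext}^i_K(\Lambda,M)=0$ for $i\ge2$, and
$$\operatorname{Ext}^1_K(\Lambda,M)={\varprojlim}^1\operatorname{Hom}_K(\Lambda_j,M).$$
The transition maps are onto because $\operatorname{Ext}^1_K(\Lambda_{j+1}/\Lambda_j,M)=0$. So this group vanishes too. ∎

**Lemma 2.2.** *If $0\to M'\to D_{d-1}\to\dots\to D_0\to M\to0$ is exact and all $D_p$ are good, then $M$ is good.*

*Proof.* For $\Lambda$ of finite rank and $i\ge1$, dimension shifting gives
$$\operatorname{Ext}^i_K(\Lambda,M)\cong H^{i+d}(K;\operatorname{Hom}(\Lambda,M'))=0.$$
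Apply Lemma 2.1. ∎

For a free abelian group $A$, let $W(A)$ be a wedge of 2-spheres with $H_2=A$. Homotopy classes of maps $W(A)\to W(B)$ correspond to homomorphisms $A\to B$. Hence $F_k(A)=\pi_kW(A)$ is a functor of $A$.

**Lemma 2.3.** *If $I$ is a good lattice, then $F_k(I)$ is a good module for every $k\ge2$.*

*Proof.* The canonical embedding of $I$ splits equivariantly, so we may assume $I=C(K,A)$ with $A$ free abelian. For an open normal subgroup $H\le K$ put
$$I_H=C(K/H,A)=\bigoplus_{x\in K/H}A_x .$$
By compactness of spheres, $F_k(I)=\varinjlim_HF_k(I_H)$.

We use the cross-effect decomposition of Eilenberg and Mac Lane. The projection of $I_H$ that kills $A_x$ induces an idempotent $e_x$ on $F_k(I_H)$. These idempotents commute, so
$$F_k(I_H)=\bigoplus_{S\subset K/H}F^S,$$
where $e_x$ acts on $F^S$ as $0$ for $x\in S$ and as $1$ for $x\notin S$. The group $K$ permutes the summands by translating $S$. Also $F^\emptyset=0$, since $\prod_xe_x=0$.

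By Hilton's theorem [Hi], $\pi_k$ of a wedge of 2-spheres is generated by classes that factor through iterated Whitehead products of weight at most $k-1$. Each such class comes from a subwedge of at most $k-1$ spheres. Thus $F^S=0$ for $|S|\ge k$.

The stabilizer of $S$ in $K/H$ acts freely on $S$. Therefore, if $F^S\neq0$ and $g\in K$ stabilizes $S$, then $g^{k!}\in H$.

Let $U\le K$ be open. Since $K$ is torsion-free, the compact set $\{g^{k!}:g\in K\setminus U\}$ misses $1$, and so misses every sufficiently small $H$. For such $H$, the stabilizers of all nonzero summands $F^S$ lie in $U$. Hence $F_k(I_H)$ is induced from $U$.

Now let $\Lambda$ have finite rank and let $\xi\in H^i(K;\operatorname{Hom}(\Lambda,F_k(I)))$, with $i\ge1$. The class $\xi$ comes from a class $\xi_0$ with coefficients in some $\operatorname{Hom}(\Lambda,F_k(I_{H_0}))$. Like every class of positive degree, $\xi_0$ restricts to zero on some open subgroup $U$.

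Choose $H\le H_0$ so small that $F_k(I_H)$ is induced from $U$. Then so is $\operatorname{Hom}(\Lambda,F_k(I_H))$. By Shapiro's lemma, restriction to $U$ is injective on its cohomology. So the image of $\xi_0$ at level $H$ is zero, and $\xi=0$. Apply Lemma 2.1. ∎

## 3. Realizing maps to good lattices

A *$K$-complex* is a countable simplicial complex, with the weak topology and a simplicial $K$-action, in which the stabilizer of each simplex is open and fixes that simplex pointwise. Every compact subset is then fixed pointwise by an open subgroup.

Given a map from $S^{k-1}$ to a $K$-complex, we can therefore *attach an orbit of cells* $K/H\times D^k$ along its translates, for any sufficiently small open $H$. We use simplicial approximation and simplicial mapping cones, so that the result is a $K$-complex and every new simplex contains a new vertex. The stabilizers of the new simplices can be placed in any prescribed open normal subgroup. In particular, killing homotopy groups in this way embeds any $K$-complex in a contractible one.

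Homotopy equivalences below are **not** required to be equivariant. A *bouquet* is a CW complex homotopy equivalent to some $W(A)$, possibly a point. Equivalently, it is simply connected, with free $H_2$ and no higher homology. Every simply connected 2-complex is a bouquet.

**Lemma 3.1.** *Let the $K$-complex $A$ be a bouquet, and let $\theta:H_2(A)\to I$ be a $K$-map to a good lattice. By attaching orbits of cells to $A$, one can obtain a bouquet $A'$ such that $H_2(A')=I$ as a $K$-module and the inclusion induces $\theta$.*

*Proof.* For each $u\in I$, attach an orbit of 2-cells along a constant map, using a subgroup $H_u$ that fixes $u$. This gives a bouquet $A_2$ with
$$H_2(A_2)=H_2(A)\oplus\bigoplus_u\mathbb Z[K/H_u].$$
Extend $\theta$ to a surjection by $gH_u\mapsto gu$. Its kernel $R$ is an invariant subgroup and a direct summand over $\mathbb Z$, so $A_2\simeq W(I)\vee W(R)$.

Attach orbits of 3-cells along all elements of $R\subset\pi_2(A_2)$. All the attaching maps, including the translates, are homotopic into $W(R)$, and together they kill $\pi_2W(R)$. So the resulting complex $A_3$ has $H_2=I$ and is homotopy equivalent to the wedge of $W(I)$ with some 3-spheres.

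Suppose inductively that $k\ge3$ and $A_k\simeq W(I)\vee V_k$, where $V_k$ is a wedge of $k$-spheres. The pair $(W(I)\times V_k,\,W(I)\vee V_k)$ is $(k+1)$-connected. Hence there is an exact sequence
$$0\to F_k(I)\to\pi_k(A_k)\to H_k(A_k)\to0 .$$
It is equivariant, because the map $W(I)\to A_k$ inducing the identity on $H_2$ is unique up to homotopy. Since $H_k(A_k)$ is a lattice, Lemma 2.3 provides an equivariant section $s$.

Map $V_k$ to $A_k$ using $s$ on a basis of $H_k(A_k)$. The resulting map $W(I)\vee V_k\to A_k$ is a homology isomorphism, hence a homotopy equivalence. It carries $\pi_k(V_k)$ onto the invariant subgroup $\operatorname{im}s$.

Attach orbits of $(k+1)$-cells along all elements of $\operatorname{im}s$ to obtain $A_{k+1}$. Up to homotopy, these cells are attached to $V_k$ and make it $k$-connected. Thus $A_{k+1}\simeq W(I)\vee V_{k+1}$, with $V_{k+1}$ a wedge of $(k+1)$-spheres.

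The union $A'=\bigcup A_k$ is simply connected, has $H_2=I$, and has no higher homology. ∎

## 4. Thin complexes

Let $Q$ be a finite-dimensional $G$-complex. A *complex over $Q$* is a $G$-complex $Y$ with an equivariant order-preserving map $c$ from the simplices of $Y$ to the simplices of $Q$. For a subcomplex $L\subset Q$, let $Y_L$ consist of the simplices $s$ with $c(s)\in L$. We regard a closed simplex $\sigma$ as a subcomplex, so $Y_\sigma$ is a complex with an action of the stabilizer $G_\sigma$.

The map $c$ is a simplicial map $\operatorname{sd}Y\to\operatorname{sd}Q$ of barycentric subdivisions. It therefore defines a $G$-map $c:Y\to Q$, and $c^{-1}(L)=Y_L$.

Call $Y$ *thin* if the following hold.

* For $\dim\sigma\le2$, the complex $Y_\sigma$ is contractible.
* For $\dim\sigma\ge3$, the complex $Y_\sigma$ is a bouquet and $H_2(Y_\sigma)$ is a coinduced $G_\sigma$-module. Moreover, $Y_\sigma$ is homotopy equivalent, rel $Y_{\partial\sigma}$, to the wedge of $Y_{\partial\sigma}$ with some 2-spheres.

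For thin $Y$, the gluing lemma shows that $c$ is a homotopy equivalence over every subcomplex of the 2-skeleton $Q^{(2)}$. Three properties follow.

**(T1)** Up to homotopy equivalence rel $Y_{\partial\sigma}$, each $Y_\sigma$ is obtained from $Y_{\partial\sigma}$ by attaching cells of dimension at most two.

**(T2)** Each $Y_L$ is homotopy equivalent to $L^{(2)}$ with some 2-spheres wedged on. In particular, $Y_L$ is a bouquet if $L$ is simply connected.

**(T3)** There is a map $r:Y\to Q^{(2)}$, not necessarily equivariant, with $r(Y_\sigma)\subset\sigma$ for all $\sigma$. To construct it, take $r=c$ over $Q^{(2)}$ and extend using retractions $Y_\sigma\to Y_{\partial\sigma}$.

**Lemma 4.1.** *For every open normal subgroup $U\le G$, there is a thin complex over $Q$ all of whose stabilizers lie in $U$.*

*Proof.* Induct over the skeleta of $Q$, treating one simplex $\sigma$ in each orbit. If $\dim\sigma\le2$, enlarge $Y_{\partial\sigma}$ to a contractible $G_\sigma$-complex $Y_\sigma$.

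If $\dim\sigma\ge3$, then $Y_{\partial\sigma}$ is a bouquet by (T2) for the preceding skeleton. Obtain $Y_\sigma$ by applying Lemma 3.1 to the canonical embedding of the $G_\sigma$-lattice $H_2(Y_{\partial\sigma})$. This embedding has a free complement $B$ over $\mathbb Z$. So $Y_{\partial\sigma}\vee W(B)\to Y_\sigma$ is a homotopy equivalence, as required.

In both cases choose the new stabilizers inside $U$, and attach $G\times_{G_\sigma}Y_\sigma$ along $G\times_{G_\sigma}Y_{\partial\sigma}$. ∎

The next lemma is the source of the number $d+2$.

**Lemma 4.2.** *Let $Y$ be thin over $Q$. Let $L\subset Q$ be a simply connected $K$-invariant subcomplex of dimension at most $N$. Suppose that $H_2(L)$ is good and that $H_i(L)=0$ for $2<i<N$. Then $Y_L$ is a bouquet and $H_2(Y_L)$ is a good $K$-module.*

*Proof.* By (T2), $Y_L$ is a bouquet. Consider the double complex of $K$-modules
$$\bigoplus_{\sigma_0<\dots<\sigma_p\text{ in }L}C_q(Y_{\sigma_0}).$$
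It computes $H_*(Y_L)$. Indeed, for a fixed simplex $s$ of $Y_L$, the chains with $\sigma_0\ge c(s)$ form the order complex of a poset with a least element, which is acyclic. We obtain a spectral sequence
$$E^1_{p,q}=\bigoplus_{\sigma_0<\dots<\sigma_p}H_q(Y_{\sigma_0})\ \Longrightarrow\ H_{p+q}(Y_L).$$

Only the rows $q=0$ and $q=2$ can be nonzero. Row $0$ is the chain complex of $\operatorname{sd}L$. Call row $2$ $D_*$. Grouping the chains into $K$-orbits shows that each $D_p$ is coinduced. A nonzero summand requires $\dim\sigma_0\ge3$, so $D_p=0$ for $p>N-3=d-1$.

The two rows give a long exact sequence
$$\cdots\to H_{p+3}(L)\to H_p(D)\to H_{p+2}(Y_L)\to H_{p+2}(L)\to H_{p-1}(D)\to\cdots .$$
It shows that $H_p(D)=0$ for $0<p<d-1$. By Lemma 2.2, $H_0(D)$ is good. Since $H_3(L)=0$, it also gives an exact sequence
$$0\to H_0(D)\to H_2(Y_L)\to H_2(L)\to0 .$$
Thus $H_2(Y_L)$ is an extension of good modules. ∎

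**Lemma 4.3.** *Let $Y$ be thin over $Q$. Let $T$ be a complex over $Q$ such that every $T_\sigma$ is a bouquet and $H_2(T_\sigma)$ is a good $G_\sigma$-module. Let $E$ be a free $G$-compactum with $m=\dim E/G<\infty$. Then for every $G$-map $f:E\to Y$ there is a $G$-map $f':E\to T$ such that, for all $x$ and $\sigma$,*
$$f(x)\in Y_\sigma\ \Longrightarrow\ f'(x)\in T_\sigma .$$

*Proof.* **Step 1.** We enlarge $T\sqcup Y$ to a complex $Z$ over $Q$ such that every inclusion $T_\sigma\subset Z_\sigma$ is a homotopy equivalence.

Induct over skeleta, treating one simplex $\sigma$ in each orbit. By induction and the gluing lemma, $T_{\partial\sigma}\subset Z_{\partial\sigma}$ is a homotopy equivalence. Hence so is the inclusion of $T_\sigma$ in $B=T_\sigma\cup Z_{\partial\sigma}$.

Attach $G_\sigma$-orbits of 1-cells and 2-cells to $B\cup Y_\sigma$ to obtain a simply connected complex $A$. By (T1), $A$ is obtained from $B$, up to homotopy, by attaching cells of dimension at most two. So $A$ is a bouquet, and
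$$0\to H_2(B)\to H_2(A)\to H_2(A,B)\to0$$
is an exact sequence of lattices.

Since $H_2(B)$ is good, there is an equivariant retraction $\theta:H_2(A)\to H_2(B)$. Apply Lemma 3.1 to $\theta$ to obtain $Z_\sigma\supset A$. Then $T_\sigma\subset Z_\sigma$ is a homology isomorphism of bouquets, hence a homotopy equivalence. Extend the construction over the orbit of $\sigma$ by translation.

**Step 2.** Choose a finite invariant subcomplex $Y'\subset Y$ containing $f(E)$. For an open normal subgroup $H$ acting trivially on $Y'$, put
$$P_H=Y'\times E_m(G/H).$$
The group $G/H$ permutes the product cells $s\times e$ freely. For $H'\le H$, the projection $P_{H'}\to P_H$ maps cells homeomorphically onto cells.

We claim that for each $k$ there are an $H$ and a $G$-homotopy $h_t:P_H^{(k)}\to Z$ with these properties:

* $h_0$ is the projection to $Y'$;
* on each closed cell $s\times e$, the homotopy stays in $Z_{c(s)}$ and ends in $T_{c(s)}$.

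The case $k=-1$ is vacuous. Given the homotopy on $P_H^{(k-1)}$, choose one $k$-cell in each orbit. By Step 1, the homotopy extends over each chosen cell with the required properties. These finitely many extensions have compact images, which are fixed pointwise by some open normal subgroup $H'\le H$.

Pull the homotopy back to $P_{H'}^{(k-1)}$. In each orbit of $k$-cells of $P_{H'}$, pick a cell lying over a chosen cell. Use the chosen extension there, and translate it by $G$. This is well defined, since the stabilizer of the cell is $H'$ and $H'$ fixes the image of the extension. The claim follows.

For large $k$ we obtain a $G$-map $h_1:P_H\to T$. The covering $E/H\to E/G$ is a principal $G/H$-bundle over an $m$-dimensional compactum, so there is a $G$-map $a:E\to E_m(G/H)$. Set $f'(x)=h_1(f(x),a(x))$. ∎

## 5. Proof of Theorem A

### Limits of towers

A *tower* is a sequence of finite simplicial complexes $R_j$, of dimension at most some fixed $\nu$, with simplicial maps $p_j:R_{j+1}\to\operatorname{sd}R_j$. Give $R_j$ the $\ell^1$ metric in barycentric coordinates. Let $\langle y\rangle$ denote the smallest closed simplex containing a point $y$.

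For $i\le j$, the composite $R_j\to R_i$ is affine on simplices. The usual estimate for barycentric subdivision gives
$$\operatorname{diam}(\text{image in }R_i\text{ of a simplex of }R_j)\le2\Big(\frac{\nu}{\nu+1}\Big)^{j-i}.\tag{1}$$

Call a sequence of maps $g_j:E\to R_j$, $j\ge j_0$, *coherent* if $p_jg_{j+1}(x)\in\langle g_j(x)\rangle$ for all $x$ and $j$. Preimages of subcomplexes under $p_j$ are subcomplexes, so coherence implies
$$p_j\langle g_{j+1}(x)\rangle\subset\langle g_j(x)\rangle .$$
By (1), there is a unique point $g(x)\in\varprojlim R_j$ whose $j$th coordinate lies in $\langle g_j(x)\rangle$ for all $j\ge j_0$. Each coordinate of $g$ is a uniform limit of continuous maps, so $g$ is continuous. If the data are equivariant, so is $g$. We call $g$ the *limit* of the sequence.

### A two-dimensional target

**Proposition 5.1.** *Every free $G$-compactum $E$ with $\dim E/G<\infty$ admits a $G$-map to a free $G$-compactum $X$ with $\dim X\le2$ and $\dim X/G\le N$.*

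*Proof.* Choose open normal subgroups $G=U_0\supset U_1\supset\cdots$ with trivial intersection. Let $Q_0$ and $Y^0$ be a point. Define inductively:

* $Q_{j+1}$, the barycentric subdivision of the $N$-skeleton of $Y^j$;
* $Y^{j+1}$, a thin complex over $Q_{j+1}$ with stabilizers in $U_{j+1}$, given by Lemma 4.1.

The map $c:Y^j\to Q_j$ restricts to a simplicial $G$-map $p_j:Q_{j+1}\to\operatorname{sd}Q_j$.

Regard $Y^{j+1}$ as a complex $T$ over $Q_j$, by sending a simplex $s$ to the smallest simplex containing $p_j(c(s))$. Then $T_\sigma=Y^{j+1}_L$, where $L=p_j^{-1}(\sigma)$ is the subdivided $N$-skeleton of $Y^j_\sigma$. Since $Y^j_\sigma$ is a bouquet with good $H_2$, Lemma 4.2 applies to $L$ with $K=G_\sigma$. Hence $T$ satisfies the hypothesis of Lemma 4.3.

Start with the constant map $f_0:E\to Y^0$. Repeated use of Lemma 4.3 gives $G$-maps $f_j:E\to Y^j$ such that the maps $g_j=cf_j:E\to Q_j$ satisfy
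$$p_jg_{j+1}(x)\in\langle g_j(x)\rangle .$$
Put $P_j=\bigcup_{x\in E}\langle g_j(x)\rangle$. This is a finite invariant subcomplex of $Q_j$, and $p_j(P_{j+1})\subset P_j$. So the $P_j$ form a tower with $\nu=N$. The coherent sequence $(g_j)$ has an equivariant limit
$$E\to X:=\varprojlim P_j .$$

Stabilizers in $P_{j+1}$ lie in $U_j$, so $G$ acts freely on $X$. The orbit space $X/G=\varprojlim P_j/G$ has dimension at most $N$.

Let $r_j:Y^j\to Q_j^{(2)}$ be as in (T3). For $x=(x_i)\in X$ we have $x_{j+1}\in Y^j_{\langle x_j\rangle}$, so $r_j(x_{j+1})\in\langle x_j\rangle$. Consider the map
$$X\to P_j^{(2)},\qquad x\mapsto r_j(x_{j+1}).$$
If it identifies $x$ and $x'$, then $\langle x_j\rangle$ meets $\langle x'_j\rangle$. By (1), the diameters of its fibres tend uniformly to zero as $j\to\infty$. Thus $X$ has maps to 2-dimensional polyhedra with arbitrarily small fibres, and $\dim X\le2$. ∎

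### Enlarging the target to a Menger compactum

The following is a relative construction in the style of [Dr].

**Proposition 5.2.** *For $n\ge2$, the space $X$ just constructed embeds equivariantly in $\mu^n$, for some free action with $\dim\mu^n/G\le\max(n,N)$.*

*Proof.* We enlarge $(P_j)$ to a tower $(R_j)$ with simplicial $G$-actions. Here the stabilizer of a simplex is allowed to permute its vertices.

Let $R_0$ be a point. Given $R_j\supset P_j$, consider the finite $G$-set
$$V=\operatorname{Vert}(P_{j+1})\ \sqcup\ \big(\operatorname{Vert}(\operatorname{sd}R_j)\times G/U_j\times\{0,1\}\big).$$
Extend $p_j$ to $V$ by projection to the first factor. Let $R_{j+1}$ consist of $P_{j+1}$ together with all subsets of $V$ that have at most $n+1$ elements and whose image spans a simplex of $\operatorname{sd}R_j$.

For $\epsilon=0,1$, the assignment $v\mapsto(v,U_j,\epsilon)$ defines a section $s_\epsilon$ of $p_j$ over the $n$-skeleton of $\operatorname{sd}R_j$. The images of $s_0$ and $s_1$ are disjoint subcomplexes.

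For each simplex $\sigma$ of $R_j$, the complex $p_j^{-1}(\sigma)$ is $(n-1)$-connected. Indeed, it has the same $n$-skeleton as the complex of *all* subsets of $V$ whose image spans a simplex of $\operatorname{sd}\sigma$. That complex deformation retracts linearly onto a copy of $\operatorname{sd}\sigma$.

Put $R=\varprojlim R_j\supset X$. Then $\dim R/G\le\max(n,N)$. We check freeness and the conditions of (F3).

*Freeness.* If $g$ fixes a point of $R$, then $g^{(n+1)!}$ fixes a vertex of each $R_{j+1}$, and so lies in each $U_j$. Since $G$ is torsion-free, $g=1$.

*Dimension.* The set $R\setminus X$ is the countable union of the closed sets $\{x:\operatorname{dist}(x_j,P_j)\ge1/k\}$. Each is an inverse limit of compact subsets of $R_i\setminus P_i$, $i\ge j$, and so has dimension at most $n$. The countable sum theorem gives $\dim R\le n$. Iterating the sections embeds the $n$-skeleton of every $R_j$ in $R$. For large $j$ this skeleton contains an $n$-simplex, so $\dim R=n$.

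*Connectivity.* Let $C$ be a compactum of dimension at most $n$, let $S\subset C$ be closed, and let $a=(a_j):S\to R$ be a map. Suppose $b_j:C\to R_j$ extends $a_j$.

An $(n-1)$-connected finite polyhedron is an absolute extensor for compacta of dimension at most $n$. By induction over the simplices $\sigma$ of $R_j$, we can therefore extend $a_{j+1}$ to a map $b_{j+1}:C\to R_{j+1}$ with
$$b_{j+1}(b_j^{-1}\sigma)\subset p_j^{-1}\sigma\quad\text{for all }\sigma .$$
Repeating this gives a coherent sequence whose limit extends $a$. Starting at $j=0$ shows that $R$ is an absolute extensor for compacta of dimension at most $n$. Hence $R$ is $(n-1)$-connected and locally $(n-1)$-connected.

*Disjoint cubes.* Let $b^0,b^1:[0,1]^n\to R$ be maps, and fix $j$. Take a simplicial approximation, into $\operatorname{sd}R_j$, of the $j$th coordinate $b^\epsilon_j$, and compose it with $s_\epsilon$. Continue the two resulting maps to coherent sequences as above, with $S=\emptyset$.

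The $(j+1)$st coordinates of the two limits lie in disjoint subcomplexes, so the limits have disjoint images. Their $j$th coordinates at a point $z$ lie in $\langle b_j^\epsilon(z)\rangle$. By (1), they approximate $b^0$ and $b^1$ as closely as we wish when $j$ is large.

By (F3), $R\cong\mu^n$. ∎

To prove Theorem A, fix a standard action on $\mu^N$. Applying Propositions 5.1 and 5.2 to it gives a $G$-map $\mu^N\to\mu^n$, where the target is free and $\dim\mu^n/G\le\max(n,N)$.

Any free $G$-compactum with finite-dimensional orbit space maps to $\mu^N$, by Proposition 5.1 and (F2). Hence it maps to this $\mu^n$.

Finally, $\dim\mu^n/G\ge n$ because the orbit map has zero-dimensional fibres. Also $\dim\mu^n/G\ge N$ by Theorem B, whose proof below is independent. ∎

## 6. Proof of Theorem B

We now allow $\operatorname{scd}G=\infty$.

**Characteristic classes.** Let $H$ be a metrizable profinite group, $M$ a finitely generated discrete $H$-module, and $S$ a free $H$-compactum. Then $M$ defines a locally constant sheaf on $S/H$. For open normal subgroups $H'$ acting trivially on $M$, the classifying maps $S/H\to B(H/H')$ induce, in the direct limit, a homomorphism
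$$\chi_S:H^k(H;M)\to\check H^k(S/H;M).$$
It is natural in $S$. Moreover,
$$\chi_{E_kH}\ \text{is injective in degree }k.\tag{2}$$
For finite groups this holds because the join is $(k-1)$-connected. The general case follows from $E_kH=\varprojlim E_k(H/H')$ and continuity of Čech cohomology.

By dimension shifting, for every integer $0\le k\le\operatorname{scd}H$ there is an $M$ with $H^k(H;M)\ne0$. It can be taken finitely generated, since cohomology commutes with direct limits.

**Reductions.** Let $f:\mu^m\to X$ be a $G$-map. Maps of compacta with zero-dimensional fibres do not lower dimension, so $\dim X\le\dim X/G$. If $m\ge1$, the image of $f$ is connected and is not a point. This settles $m\le1$, and we assume $m\ge2$.

The monotone–light factorization $\mu^m\to X'\to X$ is equivariant, and $X'$ is a free $G$-compactum. Both $X'\to X$ and $X'/G\to X/G$ have zero-dimensional fibres. So we may replace $X$ by $X'$ and assume that $f$ is onto with connected fibres.

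**An essential disc.** Now $X$ is a Peano continuum with a fixed-point-free self-map. Dendrites have the fixed point property, so $X$ contains a simple closed curve $J$. Extend a homeomorphism $J\to S^1$ to a map $\varphi:X\to\mathbb R^2$.

Divide $S^1$ into three equal arcs. Each lies in an open half-plane whose boundary contains $0$. The preimage under $f$ of the corresponding arc of $J$ is connected. It therefore lies in one path component of the preimage of that half-plane under $\varphi f$.

Choose preimages of the three division points, and join them by paths in these path components. This gives a loop in $\mu^m$ whose image under $\varphi f$ winds once around $0$. Since $\mu^m$ is simply connected, the loop extends to a map $\gamma:\mathbb D\to\mu^m$ of the 2-disc. Rescale $\varphi$ so that $|\varphi f\gamma|\ge3$ on $\partial\mathbb D$.

Every map $X\to\mathbb R^2$ sufficiently close to $\varphi$ has a zero on $f\gamma(\mathbb D)$. Hence $\dim X\ge2$.

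**Groups with torsion.** Suppose $G$ contains a subgroup $C$ of prime order, and $n=\dim X<\infty$. Then $\dim X/C=n$, so there are $C$-maps
$$E_mC\to\mu^m\to X\to E_nC .$$
The Borsuk–Ulam theorem for $C$ gives $m\le n\le\dim X/G$.

**Torsion-free groups.** Put $k=\min(m-2,\operatorname{scd}G)$. Let $G$ act on $\mathbb D\times E_kG$ through the second factor. The orbit space has dimension at most $k+2\le m$.

On the closed invariant subset where all the group coordinates of the join agree, define
$$\Phi(z,\ t_0g+\dots+t_kg)=g\gamma(z).$$
By (F2), $\Phi$ extends to a $G$-map $\mathbb D\times E_kG\to\mu^m$.

For an open normal subgroup $H$, let $\varphi_H(x)=\int_H\varphi(hx)\,dh$. By compactness, for $H$ sufficiently small,
$$|\varphi_Hf\Phi(z,e)-\varphi f\gamma(z)|<2\qquad(z\in\mathbb D,\ e\in E_kH).\tag{3}$$
Put $B=E_kH/H$ and $A=\{|\varphi_H|\ge1\}\subset X/H$. By (3), $f\Phi$ induces a map of pairs
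$$\psi:(\mathbb D,\partial\mathbb D)\times B\to(X/H,A).$$

Let $u\in\check H^2(X/H,A;\mathbb Z)$ be the pullback under $\varphi_H$ of a generator of $H^2(\mathbb R^2,\{|w|\ge1\})$. By (3) and a straight-line homotopy, $\psi^*u=\omega\times1$, where $\omega$ generates $H^2(\mathbb D,\partial\mathbb D)$.

By (F1), $\operatorname{scd}H=\operatorname{scd}G\ge k$. Choose a nonzero class $\xi\in H^k(H;M)$ with $M$ finitely generated. By (2) and the suspension isomorphism,
$$\psi^*\big(u\smile\chi_X(\xi)\big)=\omega\times\chi_{E_kH}(\xi)\ne0 .$$
Thus $\check H^{k+2}(X/H,A;M)\ne0$, and $\dim X/H\ge k+2$. Since $X/H\to X/G$ is a finite covering, $\dim X/G\ge k+2=\min(m,\operatorname{scd}G+2)$. ∎

## 7. Proofs of the corollaries

**Corollary C.** Both "only if" statements follow from Theorem B, since $n<m$.

For (1), suppose $n\ge\operatorname{scd}G+2$. Theorem A gives a $G$-map $\mu^m\to\mu^2$, where $\dim\mu^2/G\le n$. By (F2), this $\mu^2$ maps equivariantly to $\mu^n$.

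For (2), apply Theorem A with a standard $\mu^m$ as the source. ∎

**Corollary D.** The implication (c)⇒(b) is trivial.

*(a)⇒(c).* Let $X=\mu^2$ carry the action of Theorem A. The orbit space $(X*G)/G$ is the mapping cone of $X\to X/G$, so it is finite-dimensional. Theorem A therefore gives a $G$-map $X*G\to X$.

*(b)⇒(a).* As in [CDT], iterating $X*G\to X$ gives $G$-maps $E_kG\to X$ for all $k$.

We first show that $G$ is profinite; this also follows from [CD]. Otherwise $G$ contains a nontrivial closed connected abelian subgroup $A$ [HM, Chapter 9]. A nontrivial character of $A$ defines a line bundle on the compact space $X/A$. Its rational Chern class satisfies $c_1^l=0$ for some $l$.

Pull this class back to $E_{2l}A/A=\varprojlim E_{2l}T/T$, where $T$ runs over the torus quotients of $A$ through which the character factors. For each $T$, we have $c_1^l\ne0$ in $H^{2l}(BT;\mathbb Q)$, and this group injects into $H^{2l}(E_{2l}T/T;\mathbb Q)$. By continuity of Čech cohomology, the pullback of $c_1^l$ is nonzero. This is a contradiction.

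So $G$ is profinite. By (2) and naturality, $\chi_X$ is injective in every degree. Hence $\operatorname{scd}G\le\dim X/G<\infty$.

*Dimension at most one.* Suppose there is a $G$-map $X*G\to X$ with $\dim X\le1$. Its restriction $F:X\to X$ is a nullhomotopic $G$-map. The inverse limit of
$$X\xleftarrow{F}X\xleftarrow{F}\cdots$$
is a free $G$-compactum of dimension at most one, and every map from it to a polyhedron is nullhomotopic. By Case and Chamberlin [CC], such a compactum is a tree-like continuum. By Fugate and McLean [FM], every compact group of homeomorphisms of a tree-like continuum has a common fixed point. This contradicts freeness. ∎
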